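\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{idea}{Main idea}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem_intro}{Theorem}

\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Optimal growth of common upper frequently hypercyclic entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
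\maketitle

\begin{abstract}
We determine how slowly an entire function $f$ on $\C^d$ can grow if it is upper frequently hypercyclic for every non-zero translation. The critical size of $\log\log M_f(r)$ is $\log^2 r/\sqrt{\log\log\log r}$. If the property is only required for almost every translation, the critical size drops to $\log^2 r/\sqrt{\log\log r}$. In both cases we give a necessary and sufficient condition on the growth majorant, and under this condition the functions in question are generic.
\end{abstract}

\section{Introduction}

Let $T$ be an operator on a Fr\'echet space. A vector $f$ is \textit{hypercyclic} for $T$ if its orbit is dense. It is \textit{upper frequently hypercyclic} \cite{Sh} if
\[
\limsup_{n\to\infty}\frac{\#\{0\le m\le n\mid T^mf\in V\}}{n+1}>0
\]
for every non-empty open set $V$, and \textit{frequently hypercyclic} \cite{BaGr} if the lower limits are positive too. The oldest examples of hypercyclic operators are Birkhoff's translations $\tau_af=f(\cdot+a)$, $a\neq0$, on the space of entire functions \cite{Bi}. Costakis and Sambarino \cite{CoSa} found a single function in $H(\C)$ which is hypercyclic for all of them, and Bayart and Gauthier \cite{BaGa} did the same in $H(\C^d)$.

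Mestiri \cite{Me} began the study of vectors which are upper frequently hypercyclic for all members of an uncountable family. Roughly speaking, her criterion applies when an error $d_n$ in the parameter can be tolerated at time $n$ and the series $\sum_t d_{c^t}$ diverge. Costa, Ernst, Mestiri and Mouze \cite{CEMM} have shown that this requirement is optimal for weighted shifts. For translations $d_n$ is of order $1/n$, so the criterion is far from being satisfied. Common vectors exist nevertheless.

\begin{theorem_intro}[Bayart \cite{Ba}]
Some $f\in H(\C)$ is frequently hypercyclic for every $\tau_a$, $a\ne0$.
\end{theorem_intro}

We show that the cost of serving all parameters appears in the growth of the function, and we determine this cost. Put $M_f(r)=\max_{|z|\le r}|f(z)|$. A hypercyclic function for one translation can have arbitrarily slow transcendental growth \cite{Du}, and the same is true for countably many directions \cite{GuXi}. A frequently hypercyclic function for one translation can have arbitrarily small exponential type \cite{BBG}. The results closest to ours concern non-trivial translation-invariant probability measures on $H(\C)$. Buhovsky, Gl\"ucksam, Logunov and Sodin \cite{BGLS} proved that the least possible size of $\log\log M_f(r)$ for a typical $f$ lies between $\log^{2-\varepsilon}r$ and $\log^{2+\varepsilon}r$, and Gl\"ucksam \cite{Gl} removed $\varepsilon$ from the lower bound. Like the estimates of Jones and Makarov for harmonic measure \cite{JoMa}, these lower bounds depend on the area of the set where the function is small. In our problem each direction may use its own sequence of scales, and what matters is how this set is distributed among the rays.

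We call $\omega:[2,\infty)\to[2,\infty)$ a \textit{growth function} if $\omega(r)/\log r$ is non-decreasing and unbounded. We denote by $H_\omega$ the Banach space of all $f\in H(\C^d)$ with $M_f(r)=o(\e^{\omega(r)})$, normed by $\|f\|_\omega=\sup_{r\ge2}M_f(r)\e^{-\omega(r)}$. Orbits are always considered in $H(\C^d)$.

\begin{theorem}\label{thm:all}
Let $d\ge1$ and let $\omega$ be a growth function. The following are equivalent:
\begin{itemize}
\item[\textnormal{(i)}] some $f\in H(\C^d)$ with $M_f(r)=O(\e^{\omega(r)})$ is upper frequently hypercyclic for every $\tau_a$, $a\neq0$;
\item[\textnormal{(ii)}] the functions which are upper frequently hypercyclic for every $\tau_a$, $a\ne0$, are residual in $H_\omega$;
\item[\textnormal{(iii)}] $\displaystyle\limsup_{r\to\infty}\ \frac{\log\omega(r)}{\log^2r}\,\sqrt{\log\log\log r}>0$.
\end{itemize}
\end{theorem}

The answer changes if a null set of parameters may be neglected.

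\begin{theorem}\label{thm:ae}
Let $d\ge1$ and let $\omega$ be a growth function. The following are equivalent:
\begin{itemize}
\item[\textnormal{(i)}] some $f\in H(\C^d)$ with $M_f(r)=O(\e^{\omega(r)})$ is upper frequently hypercyclic for $\tau_a$ for all $a$ in a set of positive Lebesgue measure;
\item[\textnormal{(ii)}] the functions which are upper frequently hypercyclic for almost every $\tau_a$ are residual in $H_\omega$;
\item[\textnormal{(iii)}] $\displaystyle\limsup_{r\to\infty}\ \frac{\log\omega(r)}{\log^2r}\,\sqrt{\log\log r}>0$.
\end{itemize}
\end{theorem}

In particular all these functions have infinite order. The gap between the two theorems shows that the obstruction in Theorem~\ref{thm:all} cannot be found by adding up the measures of the sets of parameters served at each scale.

Sections 2 and 3 prepare the necessity of (iii). The directions served in a given annulus form a set which we call thin, and thin sets fail to cover the circle even when their measures have a divergent sum. The square roots in (iii) come from the use of elongated rectangles in Section~3. Sections 4 and 5 prepare the sufficiency. We cover all directions by porous sets built from non-overlapping codes, and we prove a Runge theorem with a bound on the degree. The two theorems are deduced in Section~6.

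\section{A non-covering criterion}

\begin{notation}
Lebesgue measure is denoted by $|\cdot|$. The dyadic intervals of \textit{level} $j$ are the intervals $[k2^{-j},(k+1)2^{-j})$, and $I_j(y)$ is the one containing $y$. We write $\E_jh(y)$ for the mean of $h$ over $I_j(y)$. A function or a set is \textit{$j$-measurable} if it is measurable with respect to the partition into intervals of level $j$. A point $y$ is \textit{central at level $j$} if it lies in one of the two middle quarters of $I_j(y)$. This means that its binary digits of ranks $j+1$ and $j+2$ differ, so on $[0,1)$ these events are independent and have probability $1/2$.
\end{notation}

\begin{definition}\label{def:thin}
Let $n\ge16$ and $\lambda>0$. Given functions $h_j\ge0$, $j\ge0$, on $[0,1)$, we call the level $j$ \textit{active} at $y$ if $\E_jh_j(y)\ge\lambda/n$. A Borel set $E\subset[0,1)$ is \textit{$(n,\lambda)$-thin} if these functions can be chosen so that
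\begin{itemize}
\item[(a)] $h_j$ is $(j+\lceil\log_2n\rceil)$-measurable and $\sum_jh_j\le1$;
\item[(b)] every dyadic interval $J\subset[0,1)$ of level $i\le n/2$ contains an $(i+\lfloor n/16\rfloor)$-measurable set $J^*$, with $|J^*|\le\e^{-n/\log^2n}|J|$, such that each $y\in(E\cap J)\setminus J^*$ has at least $n/64$ active levels in $[i,i+\lfloor n/16\rfloor)$.
\end{itemize}
\end{definition}

The model is a Cantor set obtained by removing, at each of $n$ levels, a gap of relative length about $\lambda/n$ from each interval. There $h_j$ is the indicator of what is removed at level $j$.

\begin{lemma}\label{lem:measure}
In Definition~\ref{def:thin}, the points of $J$ with at least $n/64$ active levels $j\ge i$ form a set of measure at most $2\e^{-\lambda/128}|J|$. In particular
\[
|E|\le2\e^{-\lambda/128}+\e^{-n/\log^2n}.
\]
\end{lemma}

\begin{proof}
We use Garsia's moment argument \cite{Ga}. Put $b_j=\E_jh_j$ and $B=\sum_{j\ge i}b_j$. For every $j$ we have $\E_j\sum_{l\ge j}b_l=\E_j\sum_{l\ge j}h_l\le1$. Applying this to the indices $j_k,\dots,j_1$ in turn in
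\[
B^k\le k!\sum_{i\le j_1\le\dots\le j_k}b_{j_1}\cdots b_{j_k},
\]
we get $\E_iB^k\le k!$, and hence $\E_i\e^{B/2}\le2$. Since $B\ge\lambda/64$ at the points considered, Markov's inequality gives the first assertion. The second follows from (b) with $J=[0,1)$.
\end{proof}

This bound is summable when $\lambda$ is a large multiple of $\log n$. To leave some point uncovered, a large multiple of $\log\log n$ is enough.

\begin{proposition}[Non-covering criterion]\label{prop:escape}
Suppose that $E_n$ is $(n,1000\log\log n)$-thin for all large $n$. Then the points which belong to only finitely many $E_n$ are dense in $[0,1)$.
\end{proposition}

\begin{idea}
We choose the binary digits of a point so as to avoid the sets $E_n$, $N\le n<2N$. A random choice avoids all but about $N/\log^7N$ of them. After that we choose digits by blocks. If the functions $h_j$ of a remaining set can be made large in the next block, we make them large, which by (a) can happen only rarely. Otherwise they are uniformly small, and a random choice of the block obeys a much stronger concentration inequality.
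\end{idea}

\begin{proof}
Put $\lambda_n=1000\log\log n$, and let $h^n_j$ and $J^*_n$ be the objects attached to $E_n$. Let $N=2^m$ be large and let $J$ be a dyadic interval of level $N/4$. We will find a dyadic interval $J''$ of level $N/2$, with closure in $J$, which meets none of the sets $E_n$, $N\le n<2N$. Iterating with $2N,4N,\dots$ then proves the result. Note that $\lfloor n/16\rfloor\le N/8$ and $\e^{-n/\log^2n}\le\e^{-N/m^2}$ for these $n$.

\textit{First step.} Choose a subinterval $J'\subset J$ of level $3N/8$ uniformly at random. Let $\mathcal N$ be the set of $n\in[N,2N)$ for which the points of $J'$ have at least $n/64$ levels in $[N/4,3N/8)$ that are active for $E_n$. By Lemma~\ref{lem:measure} the expectation of $\#\mathcal N$ is at most $2N(\log N)^{-1000/128}\le N/(2m^7)$. The probability that $J'$ meets some $J_n^*$, or is the last subinterval of $J$, tends to $0$. We may therefore fix $J'$, with closure in $J$, which meets no $J_n^*$ and satisfies $\#\mathcal N\le N/m^7$. By (b), $J'\cap E_n=\emptyset$ for $n\in[N,2N)\setminus\mathcal N$.

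\textit{Second step.} Cut $[3N/8,N/2)$ into consecutive blocks of $m^2$ levels, the last one being possibly shorter. For a block $[i,i')$ and $n\in\mathcal N$ put
\[
H^n=\sum_{i\le j<i'-m}h^n_j,\qquad
G^n=\frac{\lambda_n}{n}\,\#\{i\le j<i'-m\mid j\text{ is active for }E_n\}.
\]
These functions are $i'$-measurable, $\E_iG^n\le\E_iH^n$, and $G^n\le m^{-2}$ for large $m$.

Starting from $J'$, we pass from an interval of level $i$ to a subinterval of level $i'$ as follows. If there is a subinterval on which $H^n>m^{-2}$ for some $n\in\mathcal N$, we take the first such subinterval and call the block \textit{forced}. Otherwise we choose the subinterval uniformly at random and call the block \textit{free}. Let $J''$ be the final interval.

By (a) there are at most $m^2\#\mathcal N$ forced blocks, and they contain at most $N/m^3$ levels. So each value of $J''$ has probability at most $2^{N/m^3}|J''|/|J'|$. The probability that $J''$ meets one of the sets $(J')^*_n$ is thus at most $2^{N/m^3}N\e^{-N/m^2}$, which tends to $0$.

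In a free block both $G^n$ and $H^n$ lie in $[0,m^{-2}]$. The variable $\xi=m^2(G^n-2H^n)/6$ then satisfies
\[
\e^\xi\le1+\xi+\xi^2\le1+\frac{m^2}{36}(7G^n-8H^n),
\]
so the conditional expectation of $\e^\xi$ given the past is at most $1$. Hence the product of the $\e^\xi$ over the free blocks has expectation at most $1$. Since the sum of the $H^n$ over all blocks is at most $1$, we obtain
\[
\mathbb P\Big(\sum_{\text{free blocks}}G^n\ge3\Big)\le\e^{-m^2/6}=o(1/N).
\]
We may therefore fix $J''$ which meets no $(J')_n^*$ and for which this sum is less than $3$ for every $n\in\mathcal N$. The number of levels in $[3N/8,N/2)$ that are active for $E_n$ on $J''$ is then at most
\[
\frac{3n}{\lambda_n}+\frac N{m^3}+m\Big(\frac N{8m^2}+1\Big)<\frac n{64}.
\]
By (b), $J''\cap E_n=\emptyset$ for $n\in\mathcal N$ as well.
\end{proof}

\section{Oscillation of subharmonic functions along lines}

In this section $u\ge0$ is a continuous subharmonic function and $0<\delta<1$. A closed square $\Sigma$ with sides parallel to the axes is \textit{$\delta$-thick} if, on some horizontal line, the zeros of $u$ in $\Sigma$ have length at least $\delta$ times the side of $\Sigma$. There is $\kappa=\kappa(\delta)\in(0,1)$ such that every $\delta$-thick square satisfies
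\begin{equation}\label{eq:thick}
\max_\Sigma u\le(1-\kappa)\max_{3\Sigma}u,
\end{equation}
where $3\Sigma$ is the concentric dilate. Indeed, assume that the side of $\Sigma$ and $\max_{3\Sigma}u$ are equal to $1$. Consider the $3\times1$ rectangle in $3\Sigma$ which stands on the line in question, and the disc of radius $1/4$ at its centre. Seen from this disc, the zeros have harmonic measure at least $c\delta$ in the rectangle, with $c>0$ absolute. So $u\le1-c\delta$ on the disc. The harmonic measure of the disc relative to $3\Sigma$ is bounded below on $\Sigma$, and \eqref{eq:thick} follows.

Let $A\le K$ be powers of two, and let $Q$ be a closed rectangle which is $A$ times as wide as it is high. We cut $Q$ into $K$ equal \textit{rows}, each made of $AK$ squares. We also cut it into $K$ equal \textit{columns}, each made of $K/A$ squares. A row or a column is \textit{good} if all its squares are $\delta$-thick, and \textit{bad} otherwise.

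\begin{lemma}\label{lem:rect}
If $K\ge256$ and $Q$ has at most $K/100$ bad rows and at most $K/100$ bad columns, then
\[
\max_{\frac12Q}u\le\e^{-\gamma K}\max_Qu,\qquad\text{where }\gamma=\kappa^2/20.
\]
\end{lemma}

\begin{proof}
Let $Q(t)$ be the intersection of the $2t$ middle rows with the $2t$ middle columns, and put $M(t)=\max_{Q(t)}u$. Suppose that $K/4\le t\le K/2-3$ and that the two outermost of these rows and the two outermost of these columns are good. We claim that $M(t)\le(1-\kappa^2)M(t+3)$.

We may assume that $M(t+3)=1$. Let $W$ be the open vertical strip spanned by $Q(t+2)$. By \eqref{eq:thick}, $u\le1-\kappa$ on the parts of the two outermost rows lying in $W$. Define $v$ on $W$ as $\kappa^{-1}(u-1+\kappa)^+$ between these rows and as $0$ elsewhere. Then $v$ is continuous and subharmonic, $0\le v\le1$, and $v$ vanishes wherever $u$ does. Applying \eqref{eq:thick} to $v$ gives $v\le1-\kappa$ on the two outermost columns. Hence $u\le1-\kappa^2$ on the boundary of $Q(t)$, and the claim follows from the maximum principle.

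The claim applies to at least $K/12-2-K/50\ge K/20$ multiples $t$ of $3$. Multiplying the resulting inequalities gives the lemma.
\end{proof}

For $n\ge1$ and $y\in[0,1)$ let $O_y$ be the set of $x\in[0,1)$ such that $u(x+\ii y)=0$ and $u(x'+\ii y)\ge1$ for some $x'\in[x,x+2^{-n}]$. We consider the Borel set
\[
E(u,n,\delta)=\{y\in[0,1)\mid|O_y|\ge2\delta\}.
\]

\begin{proposition}\label{prop:thin}
For every $\delta\in(0,1)$ there are $c>0$ and $n_0$ with the following property. Let $u\ge0$ be continuous and subharmonic on $\C$, with $u\le\e^\psi$ on the unit square, where $\psi>0$. If $n\ge n_0$ and
\[
1\le\lambda\le\min\big(c\,n^4/\psi^2,\ \log^2n\big),
\]
then $E(u,n,\delta)$ is $(n,\lambda)$-thin.
\end{proposition}

\begin{idea}
Let $K$ be a large multiple of $\psi/n$. By Lemma~\ref{lem:rect}, at most levels the rectangles around the points of $O_y$ have many bad rows or many bad columns. Bad rows remove a proportion of about $1/(AK)$ from a typical line. If $AK$ is a small multiple of $n$, this cannot happen at many levels. So we have bad columns, and they remove on average the much larger proportion $A/K$, which is at least $A^2/n$.
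\end{idea}

\begin{proof}
Write $E=E(u,n,\delta)$ and $\eta=\delta/2000$. Choose $A=2^p$ and $K=2^s$ with
\[
\sqrt\lambda\le A<2\sqrt\lambda,\qquad\frac{\eta n}{2000A}<K\le\frac{\eta n}{1000A}.
\]
For large $n$ we have $\max(2A,256)\le K\le n$. Moreover, if $c$ is small enough,
\begin{equation}\label{eq:param}
\frac\lambda n\le\frac{\eta A}{2K}\qquad\text{and}\qquad\frac{7\psi}{\gamma K}\le\frac n{200}.
\end{equation}

\textit{The functions $h_j$.} For $y\in E$ remove from $O_y$ all dyadic intervals $I$ of level at most $n$ such that $|O_y\cap I|<\delta|I|$. The remaining set $G_y$ satisfies $|G_y|\ge\delta$. For $y\in[0,1)$ and $l\le n$ let $\Pi_l(y)$ be the union of the intervals of level $l$ which meet $G_{y'}$ for some $y'\in E\cap I_l(y)$. If $I\subset\Pi_l(y)$ has level $l$, the closure of $I\times I_l(y)$ is $\delta$-thick. The sets $\Pi_l(y)$ decrease with $l$, so the $l$-measurable functions
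\[
\Delta_l(y)=|\Pi_{l-1}(y)|-|\Pi_l(y)|
\]
are non-negative and have sum at most $1$. For $p\le j\le2n/3$ we put
\[
g_j=\min\Big(1,\sum_{l=j-p+1}^{j+s}2^{l-j+p}\Delta_l\Big),\qquad
h_j=\frac A{2K}\sum_{l=j+1}^{j+s-p}2^{l-j}\Delta_l,
\]
and $h_j=0$ for the other $j$. These functions are $(j+s)$-measurable. Summing geometric series gives $\sum_jh_j\le1$, so that (a) holds, and also
\begin{equation}\label{eq:g}
\sum_jg_j\le2AK\le\eta n/500.
\end{equation}

\textit{Quiet levels.} Fix $y\in E$. We call $j\in[p,2n/3]$ \textit{quiet} if $y$ is central at level $j$, the level $j$ is not active at $y$, and $\E_jg_j(y)<\eta$. We show that there are at most $n/200$ quiet levels.

Let $j$ be quiet, let $J=I_j(y)$, and let $\mathcal I$ be the family of intervals of level $j-p$ contained in $\Pi_{j-p}(y)$. It covers $G_y$. For $y'\in J$ we have $\Pi_{j-p}(y')=\Pi_{j-p}(y)$, and $\Pi_{l-1}(y')\setminus\Pi_l(y')$ consists of $2^l\Delta_l(y')$ intervals of level $l$. Hence the intervals $I\in\mathcal I$ with $I\not\subset\Pi_{j+s}(y')$ have total length at most $g_j(y')$. If $\theta(I)$ is the proportion of $y'\in J$ such that $I\not\subset\Pi_{j+s}(y')$, it follows that
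\[
\sum_{I\in\mathcal I}\theta(I)|I|<\eta.
\]
The proportion of bad rows of $I\times J$ is at most $\theta(I)$, and $I\subset\Pi_j(y)$ whenever $\theta(I)<1$. Next, since $j$ is not active, \eqref{eq:param} shows that the set $B=\Pi_j(y)\setminus\bigcap_{y'\in J}\Pi_{j+s-p}(y')$ satisfies
\[
|B|\le\sum_{l=j+1}^{j+s-p}2^{l-j}\,\E_j\Delta_l(y)=\frac{2K}A\,\E_jh_j(y)<\eta.
\]
If $I\subset\Pi_j(y)$, the proportion of bad columns of $I\times J$ is at most $|B\cap I|/|I|$. The intervals $I\in\mathcal I$ with $\theta(I)>1/100$ or $|B\cap I|>|I|/100$ have total length at most $200\eta=\delta/10$. So there is a set $G_{y,j}\subset G_y$, with $|G_{y,j}|\ge\frac9{10}|G_y|$, such that Lemma~\ref{lem:rect} applies to
\[
Q_j(x)=\overline{I_{j-p}(x)\times I_j(y)}
\]
for every $x\in G_{y,j}$.

Suppose that the number $q$ of quiet levels exceeds $n/200$. Let $\chi_j$ be the indicator of the points which are central at level $j-p$. By independence, the sum of $\chi_j-\frac12$ over the quiet levels has $L^2$-norm $\sqrt q/2$. For large $n$ we deduce that
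\[
\sum_{j\text{ quiet}}\int_{G_{y,j}}\chi_j\ge\Big(\frac12-\frac1{10}\Big)q|G_y|-\frac{\sqrt q}2\ge\frac q3|G_y|.
\]
Hence there are $x\in G_y$ and at least $q/3$ quiet levels $j$ with $x\in G_{y,j}$ and $\chi_j(x)=1$. For each of them $Q_{j+2}(x)\subset\frac12Q_j(x)$, and so
\[
\max_{Q_{j+2}(x)}u\le\e^{-\gamma K}\max_{Q_j(x)}u.
\]
If $j^*$ is the largest of these levels, then $Q_{j^*}(x)$ contains $[x,x+2^{-n}]\times\{y\}$, so the maximum of $u$ on it is at least $1$. At least $(q/3-2)/2\ge q/7$ of the levels have the same parity and do not exceed $j^*-2$. Multiplying the corresponding inequalities yields $\psi\ge\gamma Kq/7$, which contradicts \eqref{eq:param}.

\textit{The sets $J^*$.} Let now $J$ be any dyadic interval of level $i\le n/2$, and let $\mathcal W$ be the set of levels $j$ with $i+p\le j\le i+\lfloor n/16\rfloor-2$. Let $J^*$ consist of the $y\in J$ which are central at fewer than $n/34$ levels of $\mathcal W$, and of those for which $\sum_{j\in\mathcal W}\E_jg_j(y)\ge\eta n/250$. It is $(i+\lfloor n/16\rfloor)$-measurable.

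By Hoeffding's inequality the first event has exponentially small probability in $J$. By \eqref{eq:g} the second implies $\sum_{j\in\mathcal W}(\E_jg_j-g_j)\ge\eta n/500$. On each residue class modulo $s$ this sum has at most $n/s$ terms, which are martingale differences bounded by $1$. By Azuma's inequality the second event therefore has probability at most $s\exp(-\eta^2n/(5\cdot10^5s))$. As $s\le\log_2n$, we get $|J^*|\le\e^{-n/\log^2n}|J|$ for large $n$. Finally, a point of $(E\cap J)\setminus J^*$ has at least
\[
\frac n{34}-\frac n{250}-\frac n{200}\ge\frac n{64}
\]
active levels in $\mathcal W$. This proves (b).
\end{proof}

\section{Coverings by porous sets}

We now turn to the constructions. The dimension $d$ is fixed and $N$ is a large integer.

\begin{definition}
Let $S\ge1$. A set $Y\subset\R$ is \textit{$(N,S)$-porous} if it is $1$-periodic and every closed interval of length $\rho\in[2^{-8N},1]$ contains a point at distance at least $\rho/S$ from $Y$.
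\end{definition}

\begin{remark}\label{rem:porous}
Suppose that $Y$ is $1$-periodic and that, for $0\le j<9N$, each dyadic interval of level $j$ contains a dyadic interval of level $j+s$ disjoint from $Y$. Then $Y$ is $(N,2^{s+3})$-porous, because an interval of length $\rho$ contains a dyadic interval whose length is in $(\rho/4,\rho/2]$.
\end{remark}

The following lemma provides the radii that we will use. Its proof is the argument of Peres and Schlag \cite{PeSc}.

\begin{lemma}\label{lem:radii}
Let $C_0=6000d$, let $N$ be large and let $1\le\lambda\le\log N$. There is an $(N,N/\lambda)$-porous Borel set $X$ such that, for all $\beta_1,\dots,\beta_d\in[1/2,2]$,
\[
|\{\sigma\in[2,3)\mid\beta_1\sigma,\dots,\beta_d\sigma\in X\}|\ge\e^{-C_0\lambda}.
\]
\end{lemma}

\begin{proof}
Choose $s$ with $N/(16\lambda)<2^s\le N/(8\lambda)$. Let $X$ be the set of $x$ such that the fractional part of $2^jx$ is at least $2^{-s}$ for $0\le j<9N$. It has the required porosity by Remark~\ref{rem:porous}.

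Let $B_j$ be the union of the intervals of level $j+s$ containing a point $\sigma$ for which some $2^j\beta_k\sigma$ has fractional part less than $2^{-s}$. It occupies a proportion at most $\varepsilon=9d2^{-s}$ of each interval of level $j$, and $4s\varepsilon\le1$ for large $N$. Put $G_j=[2,3)\setminus\bigcup_{0\le i<j}B_i$ for $j\in\Z$. We prove by induction that $|G_{j+1}|\ge(1-2\varepsilon)|G_j|$. The previous cases give $|G_j|\ge(1-2\varepsilon)^s|G_{j-s}|\ge|G_{j-s}|/2$. As $G_{j-s}$ is $j$-measurable,
\[
|G_j\cap B_j|\le|G_{j-s}\cap B_j|\le\varepsilon|G_{j-s}|\le2\varepsilon|G_j|,
\]
which completes the induction. Thus $|G_{9N}|\ge\e^{-36\varepsilon N}\ge\e^{-C_0\lambda}$.
\end{proof}

For the directions we need $N$ porous sets which cover everything, or nearly everything. The two cases below are the counterparts of Proposition~\ref{prop:escape} and Lemma~\ref{lem:measure}.

\begin{proposition}\label{prop:cover}
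There is $C_1=C_1(d)$ such that, for large $N$ and in each of the following cases, one can find $(N,S)$-porous Borel sets $Y_{\nu,k}$, $N\le\nu<2N$, $1\le k\le d$, for which $\mathcal Y=\bigcup_\nu Y_{\nu,1}\times\dots\times Y_{\nu,d}$ has the stated property:
\begin{itemize}
\item[\textnormal{(a)}] $S=C_1N/\log\log N$ and $\mathcal Y=\R^d$;
\item[\textnormal{(b)}] $S=C_1N/\log N$ and $|[0,1)^d\setminus\mathcal Y|\le\e^{-\sqrt N}$.
\end{itemize}
\end{proposition}

\begin{idea}
In (a) the sets are defined by forbidding words of length $s\approx\log_2N$ in the binary expansion. If these words cannot overlap, a number contains at most one of them in $s$ consecutive positions. The factor $s$ gained in this way allows us to change the forbidden word about $\log s$ times.
\end{idea}

\begin{proof}
For (b), take the set $X$ of Lemma~\ref{lem:radii} with $\lambda=\log N/(2dC_0)$. Then $X^d$ has measure at least $N^{-1/2}$ in the unit cube. On average, $N$ independent uniform translates of $X^d$ leave uncovered a set of measure at most $(1-N^{-1/2})^N\le\e^{-\sqrt N}$.

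For (a), let $s$ be the least integer with $2^s\ge2000dN/\log\log N$, and let $l=\lceil\log_2s\rceil+1$. We use the code of Gilbert and Levenshtein (see \cite{Bl}). It consists of the binary words of length $s$ of the form $0^l1v1$, where $v$ does not contain $0^l$. There are at least $2^{s-l-2}(1-s2^{-l})\ge2^s/(32s)$ such words. Each ends with $1$ and contains $0^l$ only at its beginning, so two distinct occurrences of code words in a sequence never overlap. We keep a set $\mathcal C$ of exactly $p=\lceil2^s/(32s)\rceil$ code words.

Put $T=\lfloor2^s/(128d)\rfloor$ and $q=\lceil9N/T\rceil$, and cut $[0,9N)$ into $q$ ranges of at most $T$ consecutive integers. For large $N$ we have $q\le\log\log N$ and $pq=O(N/\log N)$, whence
\begin{equation}\label{eq:pq}
pq2^q\le N.
\end{equation}
For $w=(w_1,\dots,w_q)\in\mathcal C^q$ let $Y_w$ be the set of $y\in\R$ such that, for each $i$ and each $j$ in the $i$-th range, the digits of ranks $j+1,\dots,j+s$ of the fractional part of $y$ do not form the word $w_i$. By Remark~\ref{rem:porous} it is $(N,2^{s+3})$-porous.

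Let $y_1,\dots,y_d\in\R$. In the expansions of these $d$ numbers, at most $d(T/s+1)\le p/2$ code words occur at positions $j$ of a given range. Hence the words $w$ with $y_1,\dots,y_d\in Y_w$ form a product $\mathcal C_1\times\dots\times\mathcal C_q$ with $\#\mathcal C_i\ge p/2$. There are at most $2^{pq}$ such products. If $N$ elements of $\mathcal C^q$ are drawn independently and uniformly, the probability that some such product contains none of them is at most $2^{pq}\exp(-N2^{-q})$. This is less than $1$ by \eqref{eq:pq}. So there are $w^{(\nu)}$, $N\le\nu<2N$, such that every product contains one of them, and we take $Y_{\nu,k}=Y_{w^{(\nu)}}$.
\end{proof}

\section{A quantitative Runge theorem}

The degree in the next result is governed by the geometric mean of the radial and angular porosities. This is the counterpart of the elongated rectangles of Section~3.

\begin{proposition}\label{prop:runge}
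For $L\ge2$ and $L'\ge1$ there is $C_2$ such that the following holds for all large $N$ and all $1\le S\le S'\le N$. Let $X$ be $(N,S')$-porous and let $Y_\nu$, $N\le\nu<2N$, be $(N,S)$-porous. Put $R=16^N$ and
\begin{equation}\label{eq:Omega}
\Omega=\bigcup_{N\le\nu<2N}\{16^\nu x\e^{2\pi\ii y}\mid x\in X\cap[1,6],\ y\in Y_\nu\}.
\end{equation}
Let $Z\subset\C$ consist of points at distance at most $L'$ from $\Omega$ and at mutual distances at least $5L$. Let $\varphi$ be holomorphic near the discs $\overline D(\zeta,2L)$, $\zeta\in Z$, with $|\varphi|\le\e^R$ on them. Then there is a polynomial $P$ of degree at most $\exp(C_2N\sqrt{SS'})$ such that
\[
|P|\le\e^{-R}\text{ on }\overline D(0,R/4),\qquad|P-\varphi|\le\e^{-R}\text{ on }\overline D(\zeta,L),\ \zeta\in Z.
\]
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the union of $\overline D(0,R/4)$ and the discs $\overline D(\zeta,L)$. It lies in $\overline D(0,7R^2/16)$. The \textit{cost} of a path is the integral of $|\mathrm dz|/\dist(z,\mathcal K)$ along it. Implied constants depend only on $L$ and $L'$.

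\textit{Construction of a path.} Let $|w-\zeta|=2L$ with $\zeta\in Z$. We join $w$ to the circle $|z|=2R^2$ by a path of cost $O(N\sqrt{SS'})$ which stays at distance at least $2$ from $\mathcal K$. Put $\Phi_\nu(x,y)=16^\nu x\e^{2\pi\ii y}$ and $L''=16(L'+2L)$. For $x,x'\ge1/2$,
\[
|\Phi_\nu(x,y)-\Phi_\nu(x',y')|\ge16^\nu\max(|x-x'|,\dist(y-y',\Z)).
\]
If $1/2\le x\le8$, the central disc and the discs attached to the other annuli are at distance at least $16^{\nu-1}$ from $\Phi_\nu(x,y)$. So for such $x$ and for $L''16^{-\nu}\le\theta\le1$,
\begin{equation}\label{eq:clear}
\max(\dist(x,X),\dist(y,Y_\nu))\ge\theta\ \Longrightarrow\ \dist(\Phi_\nu(x,y),\mathcal K)\ge16^{\nu-1}\theta.
\end{equation}

Choose $\nu$, $x_{-1}\in[1,6]$ and $y_{-1}$ with $|\zeta-\Phi_\nu(x_{-1},y_{-1})|\le L'+1$. Put $t_k=2^kL''\sqrt N16^{-\nu}$, and let $k_0\le8N$ be the last index with $t_{k_0}\sqrt N\le1/2$. By porosity we can choose successively, for $0\le k\le k_0$,
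\begin{align*}
x_k&\in[x_{k-1},x_{k-1}+t_k\sqrt{S'}]&&\text{with }\dist(x_k,X)\ge t_k/\sqrt{S'},\\
y_k&\in[y_{k-1},y_{k-1}+t_k\sqrt{S}]&&\text{with }\dist(y_k,Y_\nu)\ge t_k/\sqrt{S}.
\end{align*}
All the $x_k$ lie in $[1,7]$. The path has four parts.
\begin{itemize}
\item[-] We follow the segment from $w$ to $\Phi_\nu(x_0,y_0)$, replacing each chord of a disc $D(\zeta',2L)$, $\zeta'\in Z$, by the shorter arc. The length and the cost are $O(N)$.
\item[-] For $1\le k\le k_0$ we move radially from $\Phi_\nu(x_{k-1},y_{k-1})$ to $\Phi_\nu(x_k,y_{k-1})$, and then along a circle to $\Phi_\nu(x_k,y_k)$. By \eqref{eq:clear} each move costs $O(\sqrt{SS'})$.
\item[-] We move radially to the circle $|z|=8\cdot16^\nu$. Since $\dist(y_{k_0},Y_\nu)\ge1/(4N)$, this costs $O(N)$.
\item[-] For $\nu'=\nu+1,\dots,2N-1$ we follow the circle $|z|=8\cdot16^{\nu'-1}$ up to an argument $2\pi y$ with $\dist(y,Y_{\nu'})\ge1/S$, and then move radially to $|z|=8\cdot16^{\nu'}$. Each such step costs $O(S)$. A last radial move to $|z|=2R^2$ costs $O(1)$.
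\end{itemize}
As $S\le\sqrt{SS'}$, the total cost is $O(N\sqrt{SS'})$.

\textit{Duality.} Let $\mu$ be a complex measure on $\mathcal K$, of total variation at most $1$, which annihilates the polynomials of degree at most $D$. Put $\hat\mu(w)=\int(w-z)^{-1}\mathrm d\mu(z)$. Then $|\hat\mu(w)|\le1$ if $\dist(w,\mathcal K)\ge1$, and expanding in powers of $1/w$ gives $|\hat\mu(w)|\le2^{-D}$ if $|w|\ge R^2$.

Cut the path into $M$ arcs of cost at most $1/20$, where $M=O(N\sqrt{SS'})$ does not depend on $w$. Let $w_0,\dots,w_M=w$ be the endpoints, with $|w_0|=2R^2$, and put $r_k=\dist(w_k,\mathcal K)$. Then $|w_{k+1}-w_k|\le r_k/16$, so that $D(w_{k+1},r_{k+1}/8)\subset D(w_k,r_k/4)$. Since $|\hat\mu|\le1$ on $D(w_k,r_k/2)$, the three circles theorem gives
\[
\sup_{D(w_{k+1},r_{k+1}/8)}|\hat\mu|\le\Big(\sup_{D(w_k,r_k/8)}|\hat\mu|\Big)^{1/2}.
\]
Taking $D=4R\,2^M$ we obtain $|\hat\mu|\le2^{-4R}$ on all the circles $|w-\zeta|=2L$. Extend $\varphi$ by $0$ to the central disc. By Cauchy's formula and the bound $\#Z\le R^4$,
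\[
\Big|\int\varphi\,\mathrm d\mu\Big|=\Big|\sum_{\zeta\in Z}\frac1{2\pi\ii}\int_{|w-\zeta|=2L}\varphi(w)\hat\mu(w)\,\mathrm dw\Big|\le2LR^4\e^R2^{-4R}\le\e^{-R}.
\]
By the Hahn--Banach theorem, some polynomial of degree at most $D$ approximates $\varphi$ on $\mathcal K$ within $\e^{-R}$. Since $\log D=O(N\sqrt{SS'})$, the proof is complete.
\end{proof}

\section{Application to translations}

We prove Theorems~\ref{thm:all} and~\ref{thm:ae} together. Put $\ell(t)=\log\log t$ for the first and $\ell(t)=\log t$ for the second. In both cases (iii) reads
\begin{equation}\label{eq:iii}
\limsup_{r\to\infty}\frac{\log\omega(r)}{\log^2r}\sqrt{\ell(\log r)}>0.
\end{equation}
That (ii) implies (i) follows from Baire's theorem.

\begin{proof}[Proof that \textnormal{(i)} implies \textnormal{(iii)}]
Suppose that \eqref{eq:iii} fails and that $M_f(r)=O(\e^{\omega(r)})$. Dividing $f$ by a constant, we may assume that $M_f(r)\le\e^{\omega(r)}$ for $r\ge2$. Let first $d=1$, and put
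\[
u_n(z)=\log^+|f(2^n\e^{2\pi z})|,\qquad E_n(\delta)=E(u_n,n,\delta).
\]
On the unit square $u_n\le\e^{\psi_n}$, where $\psi_n=\log\omega(2^{n+10})=o(n^2/\sqrt{\ell(n)})$. By Proposition~\ref{prop:thin}, for each fixed $\delta$ the set $E_n(\delta)$ is $(n,1000\,\ell(n))$-thin for all large $n$.

Assume that $f$ is upper frequently hypercyclic for $\tau_a$, where $a=|a|\e^{2\pi\ii y}$. The functions $g$ with
\[
|g(t\e^{2\pi\ii y})|<1\quad\text{and}\quad|g((t+1)\e^{2\pi\ii y})|>\e
\]
for all $0\le t\le\min(|a|,1/4)$ form an open set, which contains $g(z)=3z$. Hence the set $W$ of $t>0$ for which $f$ satisfies these two inequalities has positive upper density. So for some $\delta>0$ we have $|W\cap[2^n,2^{n+1})|\ge8\pi\delta2^n$ for infinitely many $n$. The substitution $t=2^n\e^{2\pi x}$ shows that $y\in E_n(\delta)$ for these $n$.

If $\ell=\log$, Lemma~\ref{lem:measure} gives $\sum_n|E_n(\delta)|<\infty$ for every $\delta$. By the Borel--Cantelli lemma, $f$ is upper frequently hypercyclic for almost no $\tau_a$. If $\ell=\log\log$, choose $\delta_n\to0$ so slowly that $E_n(\delta_n)$ is still $(n,1000\,\ell(n))$-thin for large $n$. Proposition~\ref{prop:escape} gives a dense set of $y$ which belong to only finitely many $E_n(\delta_n)$, and hence, for each $\delta$, to only finitely many $E_n(\delta)$. For these $y$ the function $f$ is not upper frequently hypercyclic for any translation in the direction $\e^{2\pi\ii y}$.

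For general $d$ we restrict $f$ to a complex line $\C b$, $|b|=1$. The restriction map is continuous and onto $H(\C)$, and it intertwines $\tau_{\zeta b}$ with $\tau_\zeta$. So if $f$ is upper frequently hypercyclic for $\tau_{\zeta b}$, its restriction is upper frequently hypercyclic for $\tau_\zeta$. This settles the case of Theorem~\ref{thm:all}. In the case of Theorem~\ref{thm:ae}, the Borel set of those $a$ for which $f$ is upper frequently hypercyclic meets each complex line through $0$ in a set of zero area. It is therefore a null set.
\end{proof}

For the converse we use the Baire scheme of Bonilla and Grosse-Erdmann \cite{BoGr} and Mestiri \cite{Me} in the space $H_\omega$. This space embeds continuously in $H(\C^d)$ and contains the polynomials. They are dense in it, because the Fej\'er means of the homogeneous expansion of $f$ converge locally uniformly to $f$ and do not increase $M_f(r)$.

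\begin{proof}[Proof that \textnormal{(iii)} implies \textnormal{(ii)}]
Since $\omega$ is increasing, \eqref{eq:iii} gives $\varepsilon>0$ and infinitely many $N$ such that
\begin{equation}\label{eq:goodN}
\log\omega(16^N/4)\ge\varepsilon N^2/\sqrt{\ell(N)}.
\end{equation}
Fix a non-empty open set $V\subset H(\C^d)$ and a point $b\in\C^d\setminus\{0\}$. After a unitary change of variables, which preserves $H_\omega$, we have $b=(\alpha,\dots,\alpha)$ with $\operatorname{Re}\alpha\neq0$ and $\operatorname{Im}\alpha\neq0$.

\textit{Choice of a ball and of a density.} Choose a polynomial $P$, $L\ge2$ and $\eta>0$ such that $V$ contains every $g$ with $|g-P|<2\eta$ on the closed polydisc of radius $L-1$. Choose $\rho\in(0,1)$ such that $|\tau_vP-P|<\eta$ on this polydisc whenever $|v|\le\rho$.

Let $\Gamma=\Gamma_1\times\dots\times\Gamma_d$ with $\Gamma_k=p_k\Z+\ii q_k\Z$, where $p_k,q_k\ge5L$ are chosen so that $1$ and the $2d$ numbers $\operatorname{Re}\alpha/p_k$, $\operatorname{Im}\alpha/q_k$ are rationally independent. By Kronecker's theorem there is $m_0\ge1$ such that $\{mb\mid0\le m\le m_0\}$ is $\rho/2$-dense in $\C^d/\Gamma$. Let $\mathcal B$ be the closed ball with centre $b$ and radius $\min(\rho/(2m_0),|\alpha|/2)$. Then
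\begin{equation}\label{eq:kron}
\forall\,a\in\mathcal B,\ \forall\,t>0,\ \exists\,m\in\Z\cap[t,t+m_0+1],\quad\dist(ma,\Gamma)\le\rho.
\end{equation}
Put $L'=1+2|\alpha|(m_0+1)$ and let $C_2$ be given by Proposition~\ref{prop:runge}. Fix $\lambda\ge1$ with $C_2\sqrt{C_1/\lambda}\le\varepsilon/2$, and put
\[
\delta=\frac{\e^{-C_0\lambda}}{5(m_0+1)}.
\]
For $M\ge1$ let $\mathcal O_M$ be the open set of pairs $(f,a)\in H_\omega\times\mathcal B$ such that
\[
\exists\,n\ge M,\quad\frac{\#\{0\le m\le n\mid\tau_a^mf\in V\}}{n+1}>\delta.
\]

\textit{Perturbation of a polynomial.} Fix $M$ and a polynomial $P_0$. Let $N$ be a large integer satisfying \eqref{eq:goodN}, and put $R=16^N$, $S=C_1N/\ell(N)$ and $S'=N/\lambda$. Take $X$ from Lemma~\ref{lem:radii} and $Y_{\nu,k}$, $\mathcal Y$ from Proposition~\ref{prop:cover}. Let $\Omega_k$ be the set \eqref{eq:Omega} built from $X$ and $(Y_{\nu,k})_\nu$, let $Z_k=\{\zeta\in\Gamma_k\mid\dist(\zeta,\Omega_k)\le L'\}$, and let $Z=Z_1\times\dots\times Z_d$.

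Consider the function equal to $0$ on the polydisc of radius $R/4$ about the origin, and to $P(z-\zeta)-P_0(z)$ on the polydisc of radius $L$ about each $\zeta\in Z$. Expanding $P$ and $P_0$ into monomials, we write it as a linear combination of products $\varphi_1(z_1)\cdots\varphi_d(z_d)$. Here $\varphi_k$ vanishes on $\overline D(0,R/4)$, and near the points $\zeta_k\in Z_k$ it equals $(z_k-\zeta_k)^j$ or $z_k^j$. The number of terms, the coefficients and the exponents do not depend on $N$, and the $\varphi_k$ are bounded by a fixed power of $R$. Replace each $\varphi_k$ by the polynomial given by Proposition~\ref{prop:runge}. For large $N$ we obtain a polynomial $F$ which approximates our function within $\e^{-R/2}$ on all these polydiscs. By the choice of $\lambda$ and \eqref{eq:goodN},
\[
\deg F\le d\exp\Big(\frac{\varepsilon N^2}{2\sqrt{\ell(N)}}\Big)\le\frac{\omega(R/4)}{\log(R/4)}.
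\]
Bernstein's lemma on the complex lines through $0$ and the monotonicity of $\omega(r)/\log r$ give
\[
M_F(r)\le\e^{-R/2}(4r/R)^{\deg F}\le\e^{-R/2}\e^{\omega(r)}\qquad(r\ge R/4).
\]
Thus $f=P_0+F$ satisfies $\|f-P_0\|_\omega\le\e^{-R/2}$. Moreover, once $\e^{-R/2}<\eta$, we have $\tau_vf\in V$ for every $v$ with $\dist(v,Z)\le\rho$.

\textit{Counting the visits.} Let $a\in\mathcal B$, write $a_k=\beta_k|\alpha|\e^{2\pi\ii y_k}$ with $\beta_k\in[1/2,2]$, and suppose that $(y_1,\dots,y_d)\in\mathcal Y$. Choose $\nu$ such that $y_k\in Y_{\nu,k}$ for all $k$, and put $T=16^\nu/|\alpha|$. By Lemma~\ref{lem:radii}, the $t\in[2T,3T)$ with $ta\in\Omega_1\times\dots\times\Omega_d$ form a set of measure at least $\e^{-C_0\lambda}T$. For each such $t$, \eqref{eq:kron} gives an integer $m\in[t,t+m_0+1]$ and $\zeta\in\Gamma$ with $|ma-\zeta|\le\rho$. Then $|\zeta_k-ta_k|\le L'$ for all $k$, so $\zeta\in Z$ and $\tau_a^mf\in V$. We obtain in this way at least $\e^{-C_0\lambda}T/(m_0+1)=5\delta T$ visits before time $4T$. Hence $(f,a)\in\mathcal O_M$ if $N$ is large.

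\textit{Conclusion.} In the case of Theorem~\ref{thm:all} we have $\mathcal Y=\R^d$, so the sets
\[
\mathcal U_M=\{f\in H_\omega\mid(f,a)\in\mathcal O_M\text{ for all }a\in\mathcal B\}
\]
are dense. They are open because $\mathcal B$ is compact. In the case of Theorem~\ref{thm:ae}, the $a\in\mathcal B$ with $(y_1,\dots,y_d)\notin\mathcal Y$ form a set of measure $O(\e^{-\sqrt N})$. So the sets
\[
\mathcal U_M=\big\{f\in H_\omega\ \big|\ |\{a\in\mathcal B\mid(f,a)\notin\mathcal O_M\}|<1/M\big\}
\]
are dense. They are open, by the same compactness argument and the inner regularity of Lebesgue measure.

The sets $\mathcal O_M$ decrease with $M$. So for $f\in\bigcap_M\mathcal U_M$, the set $\{m\mid\tau_a^mf\in V\}$ has upper density at least $\delta$ for every $a\in\mathcal B$ in the first case, and for almost every $a\in\mathcal B$ in the second. Finally let $V$ run through a countable base of $H(\C^d)$, and for each $V$ cover $\C^d\setminus\{0\}$ by countably many of the balls $\mathcal B$. The intersection of all the corresponding sets $\mathcal U_M$ is residual, which proves (ii).
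\end{proof}

We finish with a scale of growth functions on which the two theorems differ.

\begin{example}
Let $\beta\in\R$ and let $\omega$ be a growth function with
\[
\omega(r)=\exp\Big(\frac{\log^2r}{(\log\log r)^\beta}\Big)
\]
for large $r$. If $\beta\le0$, a generic function of $H_\omega$ is upper frequently hypercyclic for every non-zero translation. If $0<\beta\le1/2$, a generic function is upper frequently hypercyclic for almost every translation, but by the proof above each function of $H_\omega$ fails to be so in a dense set of directions. If $\beta>1/2$, each function of $H_\omega$ fails to be so for almost every translation.
\end{example}

\end{document}
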